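# Finite-time blow-up of small real data for the quadratic Schrödinger equation on the circle

Claude

*Autonomous unpublished manuscript*

**Abstract.** In imaginary time, the heat equation $w_t=w_{xx}+w^2$ on the circle becomes the nonconservative Schrödinger equation
$$
\mathrm i\psi_s=\psi_{xx}+\psi^2. \tag{$*$}
$$
Cho, Okamoto, and Shōji conjectured in 2016 that $(*)$ is globally solvable for all real initial data, small or large.

We disprove this conjecture. Our counterexamples are explicit real trigonometric polynomials, arbitrarily small in every $C^m$. Their blow-up persists under small analytic perturbations, which also rules out a codimension-one description of the blow-up set proposed by Jaquette. The shortest life span of real data of size $\varepsilon$ is $\varepsilon^{-2}$, up to logarithms.

The proof follows a resonant cascade along a complex translate of the circle, where the solution stays small. Between the two circles, the solution is then forced onto a separatrix of the Riccati equation.

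## 1 Introduction

### 1.1 PDE motivation

We study the initial value problem
$$
\mathrm i\psi_s=\psi_{xx}+\psi^2,\qquad \psi(0,\cdot)=\varphi,\qquad x\in\mathbb T=\mathbb R/2\pi\mathbb Z. \tag{1.1}
$$
Other spatial periods reduce to $2\pi$ by scaling.

The equation originates in Masuda's continuation [Mas84] of
$$
w_t=w_{xx}+w^2 \tag{1.2}
$$
to complex time. If $w$ is holomorphic in $t$, then $\psi(s,x)=w(r-\mathrm is,x)$ solves (1.1) with $\varphi=w(r,\cdot)$. Real heat profiles therefore single out *real* data $\varphi$, although $\psi$ itself becomes complex at once.

Constant data blow up under (1.1) only when they are purely imaginary. Real constants decay in both directions of $s$. Cho, Okamoto, and Shōji [COS16] observed global existence for nonconstant real data as well, numerically, and proposed the following.

**Conjecture** [COS16]. *Problem (1.1) is globally well-posed for all real initial data, small or large.*

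### 1.2 Blow-up in imaginary time

Jaquette, Lessard, and Takayasu [JLT22] proved global existence and decay for open sets of nearly constant data. This confirms the conjecture near nonzero real constants. For validated continuation of (1.2) along other complex time paths, see [TLJO22].

Blow-up is known for certain complex data. Jaquette [Jaq24a] treated data supported on nonnegative Fourier modes, where (1.1) can be solved recursively. Bona and Weissler [BW01] had earlier used one-sided Fourier series for other dispersive equations. Such data are real only if they are constant.

Fiedler and Stuke [FS25] obtained Schrödinger blow-up from real data for the nonlinearity $w^2-1$. They start on heteroclinic orbits of the heat flow. This option is absent for (1.2), whose only real equilibrium is zero. For the nonlinearity $|\psi|^2$, blow-up follows from monotonicity of the spatial mean [Oh12]. That monotonicity fails for $\psi^2$.

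The closest earlier work is [Jaq24b]. There, Jaquette found real data whose *numerical* solutions blow up, and gave a heuristic explanation by resonances. He conjectured that the real blow-up data form a manifold of codimension one, namely the (strong) stable manifold of $w=0$ under (1.2). To our knowledge, blow-up of (1.1) has not been proved for any real datum.

Our use of a separatrix takes its cue from Fiedler's study [Fie25] of scalar complex ODEs. In that paper, blow-up takes place along separatrices. Prescribed trees are realized one leaf at a time, by matching an inner regime of small amplitudes with an outer regime ruled by the leading power. Our proof has a loosely similar division. In our inner regime, a tree of Fourier resonances is built leaf by leaf. In our outer regime, a separatrix of $\mathrm i\dot w=w^2$ constrains the PDE. No theorem of [Fie25] is needed.

### 1.3 Complex PDE setting

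Write $\psi=\sum_k\hat\psi_k e^{\mathrm ikx}$ and $\hat\psi_k=e^{\mathrm ik^2s}a_k$. Then (1.1) reads
$$
\dot a_k=F(s,a)_k:=-\mathrm i\sum_{l_1+l_2=k}e^{-2\mathrm il_1l_2s}\,a_{l_1}a_{l_2}. \tag{1.3}
$$

Consider any positive weight with $\gamma_{k+l}\le\gamma_k\gamma_l$. In the norm $\sum|a_k|\gamma_k$, the map $F$ is continuous, and Lipschitz in $a$ on bounded sets. Hence (1.3) has unique maximal $C^1$ solutions. They continue as long as their norm stays bounded.

For $y\in\mathbb R$, let $A_y$ be the space with norm
$$
\|\psi\|_y=\|a\|_y:=\sum_{k\in\mathbb Z}|a_k|\,e^{-ky}. \tag{1.4}
$$
This is the Wiener algebra of the circle $\operatorname{Im}x=y$. The exponent contains $k$, not $|k|$. A solution which is small in $A_y$, for $y>0$, may therefore have huge coefficients at positive frequencies.

The *life span* $T(\varphi)$ is the maximal forward existence time in $A_0$. For $\varphi\in H^m$, $m\ge1$, it is also the life span in $H^m$. This follows from $H^m\subset A_0\subset L^\infty$, the estimate $\|\psi^2\|_{H^m}\le C_m\|\psi\|_{L^\infty}\|\psi\|_{H^m}$, and Gronwall's lemma.

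*Blow-up* means $T(\varphi)<\infty$. By the same estimate, $\|\psi(s)\|_{L^\infty}$ is then unbounded as $s\nearrow T(\varphi)$. For real data we have $\psi(-s)=\overline{\psi(s)}$, so blow-up occurs in both time directions.

The letter $C$ denotes absolute constants, which may change from line to line.

### 1.4 Outline

Section 2 states the results. Section 3 prepares the proofs with three examples, the last of which is an explicit resonant cascade. Section 4 derives a normal form. Section 5 proves blow-up, and section 6 determines the life span. Section 7 lists what remains open.

Several tools are borrowed.

- The normal form follows Shatah [Sha85], in the guise of differentiation by parts [BIT11].
- Approximating a PDE by a resonant system on a designed frequency set is the strategy of [CKSTT10] for the cubic Schrödinger equation.
- Blow-up by singularities arriving from complex $x$ is familiar from the complex KdV equation [Bir87], and from the study [FKW24] of (1.2).
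- Section 5.2 uses Carathéodory's classical coefficient bound for functions of positive real part.

## 2 Main results

### 2.1 Small real data

**2.1 Theorem.** *For every sufficiently small $\eta>0$ there are a real trigonometric polynomial $\varphi_\eta$ and a number $y_\eta>0$, with $y_\eta\to0$ as $\eta\to0$, such that the following hold.*

*(i) For every integer $m\ge0$, we have $\|\varphi_\eta\|_{C^m}\le C_m\,\eta\,|\log\eta|^{3m+6}$.*

*(ii) Every datum $\varphi=\varphi_\eta+g$ with*
$$
\sum_k|\hat g_k|\,e^{|k|y_\eta}\le\eta^3 \tag{2.1}
$$
*blows up under (1.1), with $T(\varphi)\le\eta^{-2}$.*

The polynomial $\varphi_\eta$ is given in (5.2). See section 5 for the proof.

**2.2 Corollary.** *The Cho–Okamoto–Shōji conjecture fails in every neighborhood of zero in $C^\infty(\mathbb T,\mathbb R)$. For every $h>0$, the blow-up data have nonempty interior in the Banach space of real functions with $\sum|\hat\varphi_k|e^{h|k|}<\infty$. They are not contained in the strong stable manifold of $w=0$ under (1.2).*

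*Proof.* Theorem 2.1 gives the first claim. It gives the second once $y_\eta\le h$.

For the last claim, note that all data $\varphi_\eta+c$ with real $|c|\le\eta^3$ blow up. Suppose two of them, differing by $c_0>0$, had exponentially decaying heat solutions $w_1>w_2$. The maximum principle would give
$$
w_1-w_2\ge c_0\exp\Big(-\int_0^\infty\|w_1+w_2\|_{L^\infty}\,dt\Big)>0
$$
for all times. This contradicts their decay. ∎

### 2.2 Life spans

Let $T_m(\varepsilon)$ be the infimum of $T(\varphi)$ over all real $\varphi$ with $\|\varphi\|_{C^m}\le\varepsilon$. The conjecture would mean $T_m\equiv\infty$.

**2.3 Theorem.** *There is $c>0$ such that, for every $m\ge1$ and all sufficiently small $\varepsilon>0$,*
$$
c\,\varepsilon^{-2}\le T_m(\varepsilon)\le\varepsilon^{-2}\,|\log\varepsilon|^{6m+14}. \tag{2.2}
$$

See section 6 for the proof. For comparison, the complex constant $\mathrm i\varepsilon$ has life span $\varepsilon^{-1}$. Reality of the data thus postpones the earliest blow-up by one power of $\varepsilon$.

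## 3 Three examples

### 3.1 The Riccati separatrix

Homogeneous solutions of (1.1) satisfy $\dot w=-\mathrm iw^2$. In the chart $\zeta=1/w$ of the Riemann sphere this is $\dot\zeta=\mathrm i$; compare [Fie25], section 3.1. The negative imaginary $w$-axis reaches infinity in finite backward time. Bounded solutions of a forced equation must therefore avoid the far part of this ray.

**3.1 Lemma.** *Let $M\ge1$, $0<\delta\le1$, and $L:=3M^{2/3}/\delta$. Suppose $w\in C^1([s_1-\delta,s_1],\mathbb C)$ satisfies*
$$
|w|\le M,\qquad |\dot w+\mathrm iw^2|\le2M/\delta^2 .
$$
*Then $w(s_1)\notin-\mathrm i[L,\infty)$.*

*Proof.* Otherwise $\zeta(s_1)=\mathrm i\sigma$ with $0<\sigma\le1/L<\delta$. Follow $\zeta$ backward on $[s_1-\sigma,s_1]$. As long as $|\zeta|\le2\sigma$, we have
$$
|\dot\zeta-\mathrm i|=|\zeta|^2\,|\dot w+\mathrm iw^2|\le 8M\sigma^2/\delta^2<1 .
$$
This keeps $|\zeta|\le\sigma$, so the estimate holds on the whole interval. At its left end,
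$$
|\zeta(s_1-\sigma)|\le 8M\sigma^3/\delta^2\le 8\delta/(27M)<1/M .
$$
This contradicts $|w|\le M$. ∎

### 3.2 Resonant triples

Call an ordered triple of *nonzero* integers *resonant* if
$$
l_1l_2+l_2l_3+l_3l_1=0 .
$$
Equivalently, its sum $k$ satisfies $k^2=l_1^2+l_2^2+l_3^2$. Let $\mathcal T_k$ be the set of resonant triples with sum $k$. Note that $\mathcal T_0=\emptyset$. Section 4 will lead to the *resonant system*
$$
\frac{dv_k}{d\tau}=\mathcal N(v)_k:=\frac{\mathrm i}{3}\sum_{\mathcal T_k}v_{l_1}v_{l_2}v_{l_3}. \tag{3.1}
$$

Fix $J\ge2$. Let $\mathcal K$ consist of the distinct positive integers
$$
\begin{aligned}
k_j&:=2^{J-j}3^j &&(0\le j\le J),\\
p_j&:=k_j/2 &&(0\le j<J),\\
q_j&:=7k_j/6 &&(0<j<J).
\end{aligned} \tag{3.2}
$$
The largest of them is $K:=k_J=3^J$.

**3.2 Lemma.** *Up to order and a common sign, the only resonant triples with entries in $\pm\mathcal K$ are*
$$
(k_j,k_j,-p_j)\ \text{ with sum }k_{j+1},\qquad (k_j,p_j,-p_{j-1})\ \text{ with sum }q_j .
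$$

*Proof.* We may assume $l_1\ge l_2>0$. Then $l_3=-l_1l_2/(l_1+l_2)$. Write $l_1/l_2=d_1/d_2$ in lowest terms, and put $d_3=d_1+d_2$. The $d_i$ are pairwise coprime. Integrality of $l_3$ gives
$$
(l_1,l_2,l_3)=\nu\,(d_1d_3,\ d_2d_3,\ -d_1d_2),\qquad \nu\in\mathbb N .
$$

Let $\Omega$ count prime factors with multiplicity. Then $\Omega(k_j)=J$ and $\Omega(p_j)=\Omega(q_j)=J-1$. The three numbers $\Omega(d_i)$ therefore differ by at most one.

Suppose $d_2>1$. Elements of $\mathcal K$ contain only the primes $2,3,7$, and are not divisible by $49$. Hence $\{d_1,d_2,d_3\}=\{2^e,3^f,7\}$ with $e,f\in\{1,2\}$. Both $7\cdot2^e\nu$ and $7\cdot3^f\nu$ must be among the $q_j$, so $e=f$. But neither $\{2,3,7\}$ nor $\{4,9,7\}$ satisfies $d_3=d_1+d_2$.

Thus $d_2=1$, and each of $d_1$, $d_1+1$ is $1$ or a prime. This leaves $\nu(2,2,-1)$ and $\nu(6,3,-2)$. In both cases the first entry must have $\Omega=J$, so it is some $k_j$. ∎

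### 3.3 A resonant induction

By lemma 3.2, sequences supported on $\pm\mathcal K$ form an invariant subspace of (3.1). On this subspace, $v_{\pm k_0}$ and all $v_{\pm p_j}$ are constant. Counting orderings, the other equations are
$$
v_{\pm k_{j+1}}'=\mathrm i\,v_{\pm k_j}^2\,v_{\mp p_j},\qquad
v_{\pm q_j}'=2\mathrm i\,v_{\pm k_j}v_{\pm p_j}v_{\mp p_{j-1}} . \tag{3.3}
$$
Each step attaches one new leaf $p_j$, squares the signal, and multiplies its frequency by $3/2$. The by-products $q_j$ do not feed back.

Define
$$
n_j:=2^j-1,\qquad \lambda_j:=(3/2)^j,\qquad \alpha_j:=2^{3j/4}e^{\lambda_j},\qquad \beta_j:=\frac{n_{j+1}\alpha_{j+1}}{2\alpha_j^2}.
$$
Since $n_{j+1}=2n_j+1$, substitution shows that (3.3) has the solution
$$
v_{\pm k_j}=\alpha_j\Big(\frac{1\pm\tau}{2}\Big)^{n_j},\qquad
v_{\pm p_j}=\pm\mathrm i\beta_j,\qquad
v_{\pm q_j}=2\mathrm i\beta_j\beta_{j-1}\int_0^\tau v_{\pm k_j}. \tag{3.4}
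$$
Its initial value is the real trigonometric polynomial
$$
V(x):=\sum_kv_k(0)e^{\mathrm ikx}=2\sum_{j=0}^J2^{-n_j}\alpha_j\cos k_jx-2\sum_{j=0}^{J-1}\beta_j\sin p_jx . \tag{3.5}
$$
Although $V$ is real, the modes $k_j$ grow for $j\ge1$ while their mirror images $-k_j$ decay. A one-sided weight can absorb this growth.

**3.3 Lemma.** *Let $y:=2^{-J}$. With $C$ independent of $J$, the solution (3.4) satisfies*
$$
\sup_{0\le\tau\le1}\|v\|_y\le C\,2^{3J/4},\qquad
\int_0^1\|v\|_y^2\,d\tau\le C\,2^{J/2},\qquad
v_K(1)\,e^{-Ky}=2^{3J/4}. \tag{3.6}
$$

*Proof.* We have $k_jy=\lambda_j$ and $\beta_j\le2^{1+j/4}e^{-\lambda_j/2}$. Abbreviate $[k]:=|v_k(\tau)|e^{-ky}$. For $0\le\tau\le1$,
$$
\begin{aligned}
[k_j]&=2^{3j/4}\big(\tfrac{1+\tau}{2}\big)^{n_j}, & [-k_j]&\le2^{3j/4}e^{2\lambda_j}2^{-n_j},\\
[-p_j]&\le2^{1+j/4}, & [p_j]&\le2^{1+j/4}e^{-\lambda_j}.
\end{aligned}
$$
The first identity proves the last claim.

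The two bounds on the right are summable over all $j\ge0$. The weights $e^{-ky}$ multiply along each triple, so (3.3) also gives the summable bound $[\pm q_j]\le C\,2^{5j/4}e^{-\lambda_{j-1}}$. Therefore
$$
\|v(\tau)\|_y\le C\,2^{J/4}+\sum_{j=0}^J2^{3j/4}\big(\tfrac{1+\tau}{2}\big)^{n_j}.
$$
This proves the first claim. The second follows from Minkowski's inequality and $\int_0^1(\frac{1+\tau}2)^{2n_j}d\tau\le2^{1-j}$. ∎

## 4 Resonant normal form

Let $a^*$ denote the sequence $a$ with its zero mode replaced by $0$. Define
$$
\mathcal R(a)_k:=-\frac{\mathrm ik}{3}\sum_{\mathcal T_k}\frac{a_{l_1}a_{l_2}a_{l_3}}{l_1l_2l_3}. \tag{4.1}
$$

**4.1 Lemma.** *Let $y\in\mathbb R$ and $0<\rho\le1$. Let $a$ solve (1.3) on $[0,S]$, with datum $\varphi$ and $\|a\|_y\le\rho$. Then there are $C^1$ functions $\mu(s)\in\mathbb C$ and $b(s)\in A_y$, with $b_0=0$, such that*
$$
|\mu-a_0|+\|b-a^*\|_y\le C\rho^2, \tag{4.2}
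$$
$$
|\dot\mu+\mathrm i\mu^2|\le C\rho^5, \tag{4.3}
$$
$$
\|\dot b+2\mathrm i\mu b-\mathcal R(b)\|_y\le C(|\mu|\rho^2+\rho^4), \tag{4.4}
$$
$$
\Big|\mu(0)-\hat\varphi_0-\sum_{k\ne0}\frac{\hat\varphi_k\hat\varphi_{-k}}{2k^2}\Big|\le C\rho^3 . \tag{4.5}
$$
*The constant $C$ does not depend on $y$, $\rho$, or $S$.*

*Proof.* A *form* of degree $n$ is an expression
$$
P_k=\sum_{l_1+\dots+l_n=k}c(l_1,\dots,l_n)\,e^{\mathrm i\omega s}\,a_{l_1}\cdots a_{l_n},\qquad \omega:=l_1^2+\dots+l_n^2-k^2,
$$
with bounded coefficients $c$. It satisfies $\|P\|_y\le\sup|c|\,\|a\|_y^n$, and the corresponding multilinear estimate. Both $F$ and $\mathcal R$ are forms. The derivative $P'F$ of $P$ with respect to $a$, in direction $F$, is a form of degree $n+1$.

Suppose $P$ contains no monomial with $\omega=0$. Dividing each coefficient by $\mathrm i\omega$ gives another form $\widetilde P$, because $\omega$ is an integer. Along solutions,
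$$
\frac{d}{ds}\widetilde P=P+\widetilde P'F. \tag{4.6}
$$
Indeed, the integrated identity holds for each monomial. It may be summed by absolute convergence, and the right side of (4.6) is continuous in $A_y$.

*Step 1: the zero mode.* Consider forms with only the component $k=0$. Their only monomials with $\omega=0$ are powers of $a_0$. Put $\mu_1:=a_0$ and, for $n=2,3,4$,
$$
P_n:=-\mu_{n-1}'F-\mathrm i\sum_{j=1}^{n-1}\mu_j\mu_{n-j},\qquad \mu_n:=\widetilde P_n .
$$
We must check that $P_n$ does not contain $a_0^n$. For $n=2$ that monomial cancels, and
$$
\mu_2=\sum_{k\ne0}\frac{e^{2\mathrm ik^2s}}{2k^2}\,a_ka_{-k}.
$$
For $n>2$, each monomial of $\mu_2,\dots,\mu_{n-1}$ has a nonzero index. Multiplication and differentiation along $F$ preserve this property.

Let $\mu:=\mu_1+\dots+\mu_4$. By (4.6),
$$
\dot\mu=-\mathrm i\sum_{j+j'\le4}\mu_j\mu_{j'}+\mu_4'F .
$$
This proves (4.3), (4.5), and the first part of (4.2).

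*Step 2: the other modes.* We have $\dot a^*=-2\mathrm ia_0a^*+N$, where $N$ collects the terms of (1.3) with $k\,l_1l_2\ne0$. The form $B:=\widetilde N$ has coefficients $1/(2l_1l_2)$ and depends on $a^*$ only. Hence
$$
\frac{d}{ds}(a^*-B)=-2\mathrm ia_0a^*+4\mathrm ia_0B-B'N .
$$
Insert $a_0=\mu-\mu_2+\mathcal O(\rho^3)$ to obtain
$$
\frac{d}{ds}(a^*-B)=-2\mathrm i\mu a^*+\big(2\mathrm i\mu_2a^*-B'N\big)+\mathcal O(|\mu|\rho^2+\rho^4). \tag{4.7}
$$

The bracket is a cubic form. The monomials $a_la_{-l}a_k$ of $\mu_2a^*$ have $\omega=2l^2\ne0$. For $k\neq 0$,
$$
(-B'N)_k=\mathrm i\sum\frac{e^{\mathrm i\omega s}}{l_3(l_1+l_2)}\,a_{l_1}a_{l_2}a_{l_3}.
$$
The sum runs over nonzero $l_1,l_2,l_3$ with sum $k$ and $l_1+l_2\ne0$.

Here $\omega=0$ holds precisely on $\mathcal T_k$, where $l_3(l_1+l_2)=-l_1l_2\neq0$. On $\mathcal T_k$ the coefficient is therefore $-\mathrm il_3/(l_1l_2l_3)$. Symmetrization gives (4.1).

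The bracket in (4.7) thus equals $\mathcal R(a)+G$, where the cubic form $G$ has no monomial with $\omega=0$. Put
$$
b:=a^*-B-\widetilde G .
$$
Then (4.2) holds. Both $\widetilde G'F$ and $\mathcal R(a)-\mathcal R(b)$ are $\mathcal O(\rho^4)$, and $\mu(a^*-b)=\mathcal O(|\mu|\rho^2)$. Now (4.6) and (4.7) prove (4.4). ∎

## 5 Proof of blow-up theorem 2.1

### 5.1 Proof, up to outer and inner estimates

Given small $\eta>0$, let $J$ be the least integer with $(3/2)^J\ge4|\log\eta|$. Set
$$
y=y_\eta:=2^{-J},\qquad K:=3^J,\qquad \Lambda:=Ky=(3/2)^J,\qquad \rho:=\eta\,2^JK,\qquad s_*:=\eta^{-2}. \tag{5.1}
$$
Then $e^{-\Lambda/4}\le\eta\le e^{-\Lambda/6}$. In particular $\rho\to0$ as $\eta\to0$.

With $V$ from (3.5), define
$$
\varphi_\eta:=\eta\,V_x-\frac{\eta^2}{4\pi}\int_0^{2\pi}V^2\,dx . \tag{5.2}
$$
This is a real trigonometric polynomial of degree $K$. By (3.6), for small $\eta$,
$$
\|\varphi_\eta\|_y\le\eta K\|v(0)\|_y+\tfrac12\eta^2\|v(0)\|_y^2\le\rho/4 . \tag{5.3}
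$$

For real $\varphi$ we have $\|\varphi\|_y=\sum|\hat\varphi_k|\cosh ky\ge\|\varphi\|_0$. All derivatives of $\varphi_\eta$ up to order $m$ are therefore bounded by
$$
K^m\rho\le\eta\,3^{(m+2)J}\le\eta\,\Lambda^{3m+6}.
$$
Since $\Lambda\le6|\log\eta|$, this proves claim (i).

Claim (ii) rests on two lemmas. The first is a universal bound, and does not depend on the choices (5.1).

**5.1 Lemma** (outer estimate). *Let $0<y\le1$, $s_*\ge1$, and $\varphi\in A_0\cap A_y$. Suppose the solutions in $A_0$ and in $A_y$ both exist on $[0,s_*]$, and the latter satisfies $\|\psi\|_y\le1$. Then their Fourier coefficients agree, and*
$$
|\hat\psi_k(s_*)|\,e^{-ky/2}\le2^{69}y^{-9}\qquad\text{for all }k. \tag{5.4}
$$

**5.2 Lemma** (inner estimate). *Adopt (5.1) and (5.2), with $\eta$ sufficiently small. Let $\varphi=\varphi_\eta+g$ with $\|g\|_y\le\eta^3$. Then the solution in $A_y$ exists on $[0,s_*]$. It satisfies $\|\psi\|_y\le\rho$ there, and*
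$$
|\hat\psi_K(s_*)|\,e^{-Ky}\ge\eta. \tag{5.5}
$$

Assume (2.1), and suppose $T(\varphi)>s_*$. Then both lemmas apply. Together they give
$$
\exp\big(\tfrac14(3/2)^J\big)\le\eta\,e^{\Lambda/2}\le|\hat\psi_K(s_*)|\,e^{-Ky/2}\le2^{69+9J}.
$$
This is false for large $J$. Hence $T(\varphi)\le s_*$ for all small $\eta$, which proves claim (ii) up to the two lemmas.

### 5.2 Outer estimate

*Proof of lemma 5.1.*

*Step 1: filling the strip.* Solve (1.3) with the submultiplicative weight $\gamma_k=\max(1,e^{-ky})$. By uniqueness, this solution agrees with both given solutions while it exists. Its norm is at most the sum of their norms. It therefore exists on all of $[0,s_*]$.

Consequently
$$
\Psi(s,z):=\sum_k\hat\psi_k(s)e^{\mathrm ikz}
$$
is continuous and $2\pi$-periodic for $0\le\operatorname{Im}z\le y$. In the open strip we may differentiate termwise. There $\Psi$ is holomorphic in $z$, is $C^1$ in $s$, and satisfies
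$$
\Psi_s+\mathrm i\Psi^2=-\mathrm i\Psi_{zz}.
$$
On the upper boundary, $|\Psi|\le1$.

For $0\le h\le y/2$, define the finite quantity
$$
M(h):=\max\Big(1,\ \sup\big\{|\Psi(s,z)|:\ s_*-1+h\le s\le s_*,\ \ h\le\operatorname{Im}z\le y\big\}\Big).
$$
We claim that
$$
M(h+2\delta)\le153\,\delta^{-3}M(h)^{2/3}\qquad\text{whenever }\delta>0,\ h+2\delta\le y/2. \tag{5.6}
$$
To prove this, write $M=M(h)$ and $L=3M^{2/3}/\delta$. Fix $s_1\in[s_*-1+h+2\delta,\ s_*]$.

*Step 2: an omitted ray.* Let $h+\delta\le\operatorname{Im}z\le y-\delta$. Cauchy's estimate gives $|\Psi_{zz}|\le2M/\delta^2$ on $[s_1-\delta,s_1]$. Lemma 3.1, applied to $\Psi(\cdot,z)$, shows
$$
\Psi(s_1,z)\notin-\mathrm i[L,\infty). \tag{5.7}
$$
For $y-\delta\le\operatorname{Im}z\le y$, the three lines theorem gives $|\Psi|\le M^{\delta/(y-h)}\le M^{1/2}<L$. So (5.7) holds in the whole strip $h+\delta\le\operatorname{Im}z\le y$.

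*Step 3: positive real part.* On that strip, the principal square root
$$
f(z):=\big(1-\mathrm i\Psi(s_1,z)/L\big)^{1/2}=\sum_kf_ke^{\mathrm ikz}
$$
is continuous, periodic, and holomorphic in the interior. It has positive real part.

On the upper boundary $|f|\le\sqrt2$. Hence $|f_k|e^{-ky}\le\sqrt2$ for all $k$.

On the lower boundary, at height $h_1=h+\delta$, the Fourier coefficients of the positive function $2\operatorname{Re}f$ are bounded by its mean:
$$
\big|f_ke^{-kh_1}+\overline{f_{-k}}\,e^{kh_1}\big|\le2\operatorname{Re}f_0\le2\sqrt2 .
$$
For $k\ge1$ we have $|f_{-k}|e^{kh_1}\le|f_{-k}|e^{ky}\le\sqrt2$. Therefore $|f_k|e^{-kh_1}\le3\sqrt2$.

The line $\operatorname{Im}z=h+2\delta$ has distance at least $\delta$ from both boundaries. On this line,
$$
|f|\le\sqrt2+4\sqrt2\sum_{k\ge1}e^{-k\delta}\le5\sqrt2/\delta,\qquad |\Psi|\le L(1+|f|^2)\le51L/\delta^2 .
$$
The maximum principle extends the bound on $\Psi$ up to $\operatorname{Im}z=y$. This proves (5.6).

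*Step 4: absorption.* Let $X:=\sup_{0<h\le y/2}h^9M(h)$, which is finite. Apply (5.6) with $h/2$ in place of $h$, and with $\delta=h/4$:
$$
h^9M(h)\le153\cdot2^6\,\big(h^9M(h/2)\big)^{2/3}\le2^{20}X^{2/3}.
$$
Hence $X\le2^{60}$, and $M(y/2)\le2^{69}y^{-9}$. Taking Fourier coefficients on $\operatorname{Im}z=y/2$ proves (5.4). ∎

### 5.3 Inner estimate

*Proof of lemma 5.2.* Write $Y_1\lesssim Y_2$ if $Y_1\le\exp(C2^{J/2})\,Y_2$. Since $\sqrt2<3/2$, we have
$$
\exp(C2^{J/2})=\eta^{-o(1)}\qquad\text{as }\eta\to0. \tag{5.8}
$$
In this notation, $\rho\lesssim\eta$.

By (5.3), $\|\varphi\|_y\le\rho/2$. Let $S\le s_*$ be maximal such that the solution exists in $A_y$ on $[0,S]$, with $\|\psi\|_y\le\rho$. Apply lemma 4.1 on this interval.

*Step 1: the zero mode.* The constant term in (5.2) was chosen so that
$$
\hat\varphi_0+\sum_{k\ne0}\frac{\hat\varphi_k\hat\varphi_{-k}}{2k^2}=0\qquad\text{for }\varphi=\varphi_\eta .
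$$
The perturbation $g$ changes this expression by at most $C\eta^3$. By (4.5), $|\mu(0)|\lesssim\eta^3$.

As long as $|\mu|\le\eta^{5/2}$, estimate (4.3) gives $|\dot\mu|\lesssim\eta^5$. Since $S\le\eta^{-2}$, we obtain $|\mu|\lesssim\eta^3$. By (5.8), the threshold $\eta^{5/2}$ is never reached. Thus (4.4) becomes
$$
\|\dot b-\mathcal R(b)\|_y\lesssim\eta^4\qquad\text{on }[0,S]. \tag{5.9}
$$

*Step 2: the resonant system.* Put $\tau=\eta^2s$. Define $u$ by $u_0=0$ and
$$
b_k(s)=\mathrm i\eta k\,u_k(\tau).
$$
This substitution turns $\dot b=\mathcal R(b)$ into (3.1).

We use the norm
$$
|u|_*:=\sum_k(1+|k|/K)\,e^{-ky}\,|u_k| ,
$$
whose weight is submultiplicative. Since $(1+|k|/K)/|k|\le2$ for $k\ne0$, estimates (5.9) and (4.2) give
$$
|u'-\mathcal N(u)|_*\lesssim\eta,\qquad |u(0)-v(0)|_*\lesssim\eta .
$$
Here $v$ is the solution (3.4). It is supported in $|k|\le K$, so $|v|_*\le2\|v\|_y$.

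As long as $|u-v|_*\le1$, trilinearity gives
$$
|\mathcal N(u)-\mathcal N(v)|_*\le(1+|v|_*)^2\,|u-v|_* .
$$
By (3.6), the factor $(1+|v|_*)^2$ has integral at most $C2^{J/2}$ over $[0,1]$. Gronwall's lemma yields $|u-v|_*\lesssim\eta$. By (5.8), therefore,
$$
|u-v|_*<1\qquad\text{for }0\le\tau\le\eta^2S. \tag{5.10}
$$

*Step 3: conclusion.* We have $\|b\|_y\le\eta K|u|_*$. By (4.2), (3.6), and (5.10),
$$
\|\psi\|_y\le|\mu|+C\eta K\,2^{3J/4}+C\rho^2\le\rho/2
$$
on $[0,S]$, for small $\eta$. Maximality of $S$ forces $S=s_*$.

At $\tau=1$, the same three estimates give
$$
|\hat\psi_K(s_*)|\,e^{-Ky}\ge\eta K\,(2^{3J/4}-1)-C\rho^2\ge\eta .
$$
This proves lemma 5.2, and completes the proof of theorem 2.1. ∎

## 6 Proof of life span theorem 2.3

For the upper bound, choose $\eta=\varepsilon|\log\varepsilon|^{-3m-7}$. For small $\varepsilon$, theorem 2.1 gives $\|\varphi_\eta\|_{C^m}\le\varepsilon$ and $T(\varphi_\eta)\le\eta^{-2}$.

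For the lower bound, recall that $\|\varphi\|_0\le C\|\varphi\|_{C^1}$. It suffices to treat real $\varphi$ with $\|\varphi\|_0\le\varepsilon$.

Put $\rho:=8\varepsilon$. Suppose $\|\psi\|_0\le\rho$ on $[0,S]$, where $S\le c_0\rho^{-2}$ and the constant $c_0\le1/4$ will be fixed below. Apply lemma 4.1 with $y=0$, and let $\theta:=\operatorname{Im}\mu$.

Since $\varphi$ is real, (4.5) gives $\theta(0)\le C\rho^3\le\rho^2/2$. By (4.3),
$$
\dot\theta\le\theta^2-(\operatorname{Re}\mu)^2+C\rho^5 .
$$
The right side is at most $2\rho^4$ whenever $0\le\theta\le\rho^2$. Hence $\theta\le\rho^2$ on $[0,S]$. For $n=1,2$ and $0\le s'\le s\le S$, this implies
$$
\Big|\exp\Big(-n\mathrm i\int_{s'}^s\mu\Big)\Big|\le e^{1/2}<2 .
$$

Since $|\mu|\le C\rho$, estimates (4.3) and (4.4) read
$$
\dot\mu=(-\mathrm i\mu)\mu+\mathcal O(\rho^5),\qquad \dot b=(-2\mathrm i\mu)b+\mathcal O(\rho^3).
$$
Variation of constants and (4.2) give
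$$
\|\psi\|_0\le2\varepsilon+C\rho^2+C\rho^3S\le\big(\tfrac14+C\rho+Cc_0\big)\rho .
$$
For small fixed $c_0$ and all small $\varepsilon$, this is at most $\rho/2$. By continuation, $T(\varphi)\ge c_0\rho^{-2}$. This proves (2.2). ∎

## 7 Discussion

### 7.1 Symmetry and boundary conditions

The cascade (3.4) amplifies one sign of the frequency and suppresses the other. This requires both the sine and the cosine terms in (3.5). Even solutions satisfy $\hat\psi_k=\hat\psi_{-k}$ at all times. Our construction therefore does not decide the analogous question under Neumann boundary conditions.

Periodic problems in higher dimensions are covered, by data which depend on a single coordinate.

### 7.2 Size of the blow-up set

The blow-up neighborhoods (2.1) are thin: their radius is $\eta^3$, around data of size roughly $\eta$. This is compatible with the numerical impression of codimension one in [Jaq24b].

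We have proved smallness in $C^\infty$ and openness in analytic norms. Smallness in a fixed analytic norm, and openness in Sobolev norms, remain open. So does the other inclusion in Jaquette's conjecture, that every nonzero real datum on the strong stable manifold blows up.

### 7.3 Profiles

Lemma 5.1 detects blow-up without following the solution into the singularity. It gives neither a rate nor a profile.

The geometry suggests that a complex singularity, with leading term $-6/(x-\sigma(s))^2$, reaches the real circle from below. We have not proved this.
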